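\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{quest}[theo]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ol}{\overline}
\newcommand{\property}[1]{\par\smallskip\noindent\textup{\textsc{#1.}}\ }
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Spectral invariants for heavy Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D12; Secondary 53D40}
\keywords{Spectral invariants, Lagrangian submanifolds, heavy sets, leafwise fixed points}

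\begin{abstract}
Leclercq and Zapolsky attached spectral invariants to monotone Lagrangians of minimal Maslov number at least two with nonzero quantum homology. We construct invariants with the same properties for every heavy Lagrangian whose period group is discrete. Nothing is assumed about the Maslov class, orientations or holomorphic disks. Conversely, invariants with these properties which are compatible with the Hamiltonian spectral invariants exist only for heavy Lagrangians. Our invariants are indexed by a quotient of the ambient quantum homology, and they are the largest possible. Discreteness of the periods is used for spectrality alone. The construction also applies to Liouville skeleta and to regular coisotropic submanifolds, and it yields leafwise fixed points for arbitrary Hamiltonian diffeomorphisms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

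The first Lagrangian spectral invariants were obtained by Viterbo \cite{Vit} from generating functions. Floer-theoretic versions followed for the zero section of a cotangent bundle \cite{Oh97,MVZ}, for weakly exact Lagrangians \cite{Lec}, and, in the work of Leclercq--Zapolsky \cite{LZ}, for monotone Lagrangians. Each of these rests on a Lagrangian Floer complex and inherits the hypotheses needed to control disk bubbling. Hamiltonian spectral invariants, in contrast, exist on every closed symplectic manifold \cite{Sch,Oh05,Ush,FOOO}.

One use of the Lagrangian invariants in \cite{LZ} is to estimate the Hamiltonian ones from below, and thereby to prove that certain Lagrangians are rigid in the sense of Entov--Polterovich \cite{EP}. In this paper we reverse the implication. We show that heaviness by itself produces Lagrangian spectral invariants.

\subsection{Main result}\label{ss:main}

Let $(M,\omega)$ be a closed connected symplectic manifold. We fix a commutative ground ring $R$ over which its quantum homology $(QH_*(M),*)$ and its Hamiltonian spectral invariants $c(a;H)$ are available. One can always take $R=\C$, and \S\ref{ss:c} lists exactly what we use. A nonempty compact set $Y\subset M$ is \textbf{heavy} \cite{EP} if
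$$\lim_{k\to\infty}\frac{c([M];kF)}{k}\geq\min_YF\qquad\text{for all }F\in C^\infty(M).$$
A set which is heavy with respect to any nonzero idempotent is heavy in this sense.

Let $L\subset M$ be a closed connected Lagrangian submanifold. We call it \textbf{rational} if $\omega(\pi_2(M,L))$ is a discrete subgroup of $\R$, possibly zero. For a smooth Hamiltonian $H\colon M\times[0,1]\to\R$, the \textbf{action spectrum} $\Spec(H:L)$ consists of the numbers
$$\int_0^1H_t(\gamma(t))\,dt-\int u^*\omega,$$
where $\gamma$ is a trajectory of $H$ with endpoints on $L$, and $u$ is a disk bounded by $\gamma$ and a path in $L$. We put $\ol H_t=-H_{1-t}$. For Hamiltonians $H,K$ vanishing near $t=0,1$, we write $H\sharp K$ for their concatenation, with $H$ first.

\begin{theo}\label{thm:main}
To every closed connected Lagrangian $L\subset M$ there is associated a quotient algebra $(Q(L),\star)$ of $QH_*(M)$, which is nonzero if and only if $L$ is heavy. For heavy $L$ there is a function
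$$\ell\colon Q(L)\times C^0(M\times[0,1])\to\R\cup\{-\infty\}$$
with the properties below. Here $\ell_+=\ell(1;\cdot)$, and $\bullet$ denotes the action of $QH_*(M)$ on $Q(L)$.

\property{Finiteness} $\ell(\alpha;H)$ is finite exactly when $\alpha\neq0$.

\property{Spectrality} If $L$ is rational, $H$ is smooth and $\alpha\ne0$, then $\ell(\alpha;H)\in\Spec(H:L)$.

\property{Ground ring action} $\ell(r\alpha;H)\le\ell(\alpha;H)$ for $r\in R$, with equality for invertible $r$.

\property{Normalization} $\ell_+(0)=0$, and $\ell(\alpha;H+m)=\ell(\alpha;H)+\int_0^1m(t)\,dt$ whenever $m$ depends on time alone.

\property{Continuity} If $\alpha\neq0$, then
$$\int_0^1\min_M(K_t-H_t)\,dt\le\ell(\alpha;K)-\ell(\alpha;H)\le\int_0^1\max_M(K_t-H_t)\,dt.$$

\property{Monotonicity} $H\le K$ implies $\ell(\alpha;H)\le\ell(\alpha;K)$.

\property{Triangle inequality} $\ell(\alpha\star\beta;H\sharp K)\le\ell(\beta;H)+\ell(\alpha;K)$.

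\property{Lagrangian control} If $\alpha\ne0$, then
$$\int_0^1\min_LH_t\,dt\le\ell(\alpha;H)-\ell(\alpha;0)\le\int_0^1\max_LH_t\,dt.$$

\property{Non-negativity} $\ell_+(H)+\ell_+(\ol H)\ge0$.

\property{Homotopy invariance} For smooth $H$ of mean zero, $\ell(\alpha;H)$ is determined by $\alpha$ and the class of the flow of $H$ in $\widetilde\Ham(M,\omega)$.

\property{Module structure} $\ell(a\bullet\alpha;H\sharp K)\le c(a;K)+\ell(\alpha;H)$ for $a\in QH_*(M)$.
\end{theo}

The first nine properties are those of the main theorem of Leclercq--Zapolsky \cite[Theorem 2]{LZ}, and the last two are those of \cite[Propositions 3 and 4]{LZ}. There the algebra is the quantum homology $QH_*(L)$, assumed nonzero. The Lagrangian is assumed to be monotone, to have minimal Maslov number at least two, and, outside characteristic two, to satisfy a condition on $w_2(TL)$.

To explain in what sense heaviness is the right hypothesis, we give the list a name. A \textbf{spectral system} on $L$ is a unital $R$-algebra $(A,\star)$ with a unital $QH_*(M)$-module structure $\bullet$, together with a function
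$$\ell'\colon A\times C^0(M\times[0,1])\to\R\cup\{-\infty\}$$
having the eleven properties above. If \textsc{Spectrality} is not required, we speak of a \textbf{weak spectral system}.

\begin{theo}\label{thm:optimal}
A closed connected Lagrangian $L$ carries a weak spectral system if and only if it is heavy. A rational one carries a spectral system if and only if it is heavy.

Moreover, for every weak spectral system $(A,\ell')$ on $L$, the action of $QH_*(M)$ on $A$ factors through $Q(L)$, and
\begin{equation}\label{eq:universal}
\ell'(a\bullet\alpha;H\sharp K)\le\ell(a;K)+\ell'(\alpha;H)\qquad(a\in Q(L),\ \alpha\in A).
\end{equation}
In particular $\ell'(a\bullet1;K)\le\ell(a;K)$.
\end{theo}

The invariants of \cite{LZ} form a spectral system, and monotone Lagrangians are rational. Hence every Lagrangian treated there satisfies the hypotheses of Theorem \ref{thm:main}. Since $\ell\le c$, inequality \eqref{eq:universal} also refines the module inequality of \cite{LZ} for all classes in $QH_*(L)$.

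There are many heavy Lagrangians which are not monotone. A simple rational one is the product of the equators in a product of spheres with unequal commensurable areas \cite{EP}. More generally, a relatively spin Lagrangian admitting a weak bounding cochain with nonzero Floer cohomology is heavy \cite[Theorem 1.6]{FOOO}.

\subsection{Overview of the construction}

For a nonempty compact set $Y\subset M$ let
$$\cF_Y=\{F\in C^\infty(M)\mid F\le0,\ F=0\text{ near }Y\},$$
and put
$$\ell_Y(a;H)=\inf_{F\in\cF_Y}c(a;H\sharp F).$$
The classes $a$ for which this is $-\infty$ form an ideal, and $Q(Y)$ is the quotient by it. The function of Theorem \ref{thm:main} is $\ell_L$.

Two points need an argument. The first is the triangle inequality. It holds because $c$ is invariant under conjugation, which lets us collect two auxiliary Hamiltonians at one end of a composition. The second is spectrality. Once $F$ nearly realizes the infimum, lowering it away from $Y$ can hardly lower $c$. At some stage of this process the invariant must therefore be carried by an orbit whose $F$-part stays near $Y$. In the limit such orbits give a chord with the right action.

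\subsection{Additional properties of spectral invariants}

The set $Y$ need not be a smooth Lagrangian. In \S\ref{ss:collars} we introduce \textbf{collared sets}. Such a set has a period group $\Gamma_Y\subset\R$ and action spectra $\Spec(H:Y)$, which for a Lagrangian are the usual ones. Skeleta of Liouville domains embedded in $M$ are collared. So are \textbf{regular} coisotropic submanifolds, that is, closed connected ones whose characteristic leaves are the fibers of a fiber bundle. For these, $\Spec(H:Y)$ consists of actions of trajectories which begin and end on the same leaf.

\begin{theo}\label{thm:general}
Theorem \ref{thm:main}, apart from \textsc{Spectrality}, holds for every nonempty compact set $Y\subset M$ in place of $L$. If $Y$ is collared and $\Gamma_Y$ is discrete, then $\ell_Y(\alpha;H)\in\Spec(H:Y)$ for all smooth $H$ and all nonzero $\alpha\in Q(Y)$.
\end{theo}

Two of the properties can be sharpened. Rationality is not needed for this, and the first statement is a partial substitute for \textsc{Spectrality} when the periods are dense.

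\begin{prop}\label{prop:sharp}
Let $(A,\ell')$ be a weak spectral system on $L$, for instance $(Q(L),\ell)$ with $L$ heavy. Let $H$ be smooth and put $L_t=\phi_H^t(L)$.
\begin{enumerate}
\item Every $L_t$ meets $L$, and for $\alpha\ne0$
$$\int_0^1\min_{L\cap L_t}H_t\,dt\le\ell'(\alpha;H)-\ell'(\alpha;0)\le\int_0^1\max_{L\cap L_t}H_t\,dt.$$
\item If $L_1\ne L$, then $\ell'_+(H)+\ell'_+(\ol H)>0$.
\end{enumerate}
\end{prop}

\subsection{Hofer bounds}

The estimate of \cite[Proposition 6]{LZ} on the dependence of the invariants on the Lagrangian persists in our setting.

\begin{prop}\label{prop:hofer}
Let $Y$ be heavy, let $K$ be a smooth Hamiltonian, and put $Y'=\phi^1_K(Y)$. Then $Q(Y')=Q(Y)$, and for $\alpha\neq0$ and every $H$
$$|\ell_{Y'}(\alpha;H)-\ell_Y(\alpha;H)|\le\int_0^1\big(\max_YK_t-\min_YK_t\big)\,dt.$$
In particular the left side is at most the Hofer norm of $\phi_K^1$.
\end{prop}

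\subsection{An application to symplectic rigidity}

A heavy set cannot be displaced by a Hamiltonian diffeomorphism \cite{EP}. For coisotropic submanifolds the proof of spectrality gives more.

\begin{theo}\label{thm:leafwise}
Let $N\subset M$ be a heavy regular coisotropic submanifold. For every $\phi\in\Ham(M,\omega)$ there is a point $x\in N$ such that $\phi(x)$ lies on the characteristic leaf through $x$.
\end{theo}

No rationality, monotonicity or smallness of $\phi$ is assumed. For example, the theorem applies to the sphere $\{n|z_0|^2=|z_1|^2+\dots+|z_n|^2\}\subset\C P^n$, which is heavy because it contains the Clifford torus \cite{EP}.

\subsection{Relation with previous results}

The list of properties in Theorem \ref{thm:main} is taken from \cite{LZ}. Beyond the monotone case, the Lagrangian Floer theory used in \cite{FOOO} requires a relative spin structure and a bounding cochain. We require neither.

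That nonvanishing Floer homology implies heaviness is known in several forms \cite{EP,FOOO,LZ}, and the necessity part of Theorem \ref{thm:optimal} adapts the proof of \cite[Proposition 11]{LZ}. The new direction is sufficiency.

The number $\ell_Y([M];0)$ appears, with other sign conventions, in the work of Mak--Sun--Varolgunes \cite[\S2]{MSV}. They observe that it is zero for heavy $Y$ and infinite otherwise, and Lemma \ref{lem:heavy} below is their observation. They also prove that, over $\mathbb Q$, heaviness is equivalent to the nonvanishing of the relative symplectic cohomology $SH_M(Y;\Lambda)$. This gives another form of the criterion in Theorem \ref{thm:optimal}. Ideals of quantum cohomology attached to compact sets were studied in \cite{DGPZ}. Spectral invariants of certain singular Lagrangians in cotangent bundles were defined by a limiting process in \cite{KMN}. In contact topology, Allais--Arlove \cite{AA} characterize the existence of spectral selectors by orderability, which is a result in the spirit of Theorem \ref{thm:optimal}.

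For monotone Lagrangians, positivity as in Proposition \ref{prop:sharp}(2) is studied in \cite{KS,Kaw}. Our proof follows the idea of Chekanov's dichotomy \cite{Che}.

Finding leafwise fixed points by composing with the flow of a function of the distance to the submanifold is a device which goes back to Hofer \cite{Hof}; see also Ginzburg \cite{Gin} and G\"urel \cite{Gur}. For regular coisotropic submanifolds, Ziltener \cite{Zil} obtained leafwise fixed points under a bound on the Hofer norm of $\phi$.

\subsection{Discussion}

Our results fall short of a complete theory in two ways.

First, $Q(L)$ contains only classes which come from $M$. For monotone $L$ these correspond to the classes $a\bullet[L]$, which are the ones used in the applications to rigidity in \cite{LZ}. We do not recover the invariants of the other classes of $QH_*(L)$, and we do not claim that equality holds in Theorem \ref{thm:optimal}.

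Second, rationality remains as a hypothesis for \textsc{Spectrality}. The corresponding hypothesis on $M$ appears in Oh's spectrality theorem for degenerate Hamiltonians \cite{Oh05}. For dense periods our argument produces a chord, but it gives no control on the cappings. We leave the following open.

\begin{quest}
Does $\ell(\alpha;H)$ belong to $\Spec(H:L)$ for heavy Lagrangians $L$ which are not rational?
\end{quest}

\subsection{Overview of the paper}

\S\ref{s:background} states the facts about $c$ which we use and introduces collared sets. The invariants are defined in \S\ref{s:def}. Theorems \ref{thm:main}, \ref{thm:optimal}, \ref{thm:general} and Proposition \ref{prop:sharp} are proved in \S\ref{s:properties}. Proposition \ref{prop:hofer} is proved in \S\ref{s:hofer}, and Theorem \ref{thm:leafwise} in \S\ref{s:rigidity}.

\section{Background: Hamiltonian spectral invariants, collars, and chords}\label{s:background}

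\subsection{Hamiltonians}

Hamiltonians are smooth unless we say otherwise. Our convention is $\omega(X_H,\cdot)=-dH$, and we abbreviate $\phi_H=\phi^1_H$. Consider the group
$$\cG=\widetilde\Ham(M,\omega)\times\R.$$
A Hamiltonian $H$ defines an element $[H]\in\cG$, consisting of the class of its flow and the time integral of its mean value. Every element arises in this way. Put
$$(H\diamond K)_t=H_t+K_t\circ(\phi_H^t)^{-1}.$$
This Hamiltonian generates $\phi_H^t\phi_K^t$. We have
$$[H\diamond K]=[H][K],\qquad[\ol H]=[H]^{-1},\qquad[K\circ\phi_H]=[H]^{-1}[K][H].$$

Reparametrizing the flow of $H$ changes neither $[H]$ nor the actions of trajectories. Before concatenating smooth Hamiltonians we tacitly reparametrize them so that they vanish near $t=0,1$. Concatenations are rescaled to $[0,1]$, and $[H\sharp K]=[K][H]$.

The action of a $1$-periodic orbit $x$ capped by a disk $u$ is $\int_0^1H_t(x(t))\,dt-\int u^*\omega$. The set $\Spec(H)$ of these actions has measure zero \cite{Oh05}. We call $H$ nondegenerate if $1$ is not an eigenvalue of $d\phi_H$ at any fixed point.

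\subsection{Hamiltonian spectral invariants}\label{ss:c}

The only input from Floer theory is the unital $R$-algebra $QH_*(M)$, with unit $[M]$, and the numbers $c(a;H)\in\R\cup\{-\infty\}$. They have the following properties.
\begin{enumerate}
\item[(C1)] $c(a;H)=-\infty$ exactly when $a=0$, and $c([M];0)=0$.
\item[(C2)] $c(ra;H)\le c(a;H)$ for $r\in R$, and $c(a+b;H)\le\max\{c(a;H),c(b;H)\}$.
\item[(C3)] $c(a;K)\le c(a;H)+\int_0^1\max_M(K_t-H_t)\,dt$.
\item[(C4)] $c(a;H)$ depends only on $a$ and $[H]$, and $c(a;kgk^{-1})=c(a;g)$ for $g,k\in\cG$. Equivalently, $c(a;gh)=c(a;hg)$.
\item[(C5)] $c(a*b;gh)\le c(a;g)+c(b;h)$.
\item[(C6)] For $a\ne0$ we have $c(a;H)\in\Spec(H)$, provided that $H$ is nondegenerate or that $\omega(\pi_2(M))$ is discrete.
\end{enumerate}
Here the exponents of the Novikov ring lie in $\omega(\pi_2(M))$. For $R=\C$ and arbitrary closed $M$ these facts are established in \cite{Oh05,Ush,FOOO}, up to sign conventions. For semipositive $M$ no virtual techniques are needed, and $R$ may be $\Z$ or any field \cite{MS,Ush}. When comparing with \cite{LZ} we use the version of $QH_*(M)$ and $c$ employed there.

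\subsection{Collared sets}\label{ss:collars}

\begin{defin}
A \textbf{collar} of a nonempty compact set $Y\subset M$ consists of an open neighborhood $U$ of $Y$, a smooth map $q\colon U\to B$ to a closed Riemannian manifold carrying a closed $2$-form $\sigma$, a $1$-form $\theta$ on $U$, and a proper continuous function $r\colon U\to[0,1)$, such that:
\begin{enumerate}
\item[(i)] $\omega|_U=q^*\sigma+d\theta$;
\item[(ii)] $r^{-1}(0)=Y$, and $r$ is smooth on $U\setminus Y$;
\item[(iii)] for some constant $C$ we have $|\theta(X_r)|+|dq(X_r)|\le Cr$ on $\{0<r\le1/2\}$.
\end{enumerate}
A \textbf{collared set} is a compact set with a chosen collar.
\end{defin}

By properness, the sets $\{r\le\epsilon\}$ with $0<\epsilon<1$ are compact and form a neighborhood basis of $Y$.

\begin{lemma}\label{lem:collars}
The following sets have collars: the skeleton of a Liouville domain $(W,\lambda)$ embedded in $M$ with codimension zero and $d\lambda=\omega$; a closed Lagrangian submanifold; a regular coisotropic submanifold.
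\end{lemma}

\begin{proof}
Let $Z$ be the Liouville vector field of $W$ and $\psi^t$ its flow. The skeleton is $Y=\bigcap_{t<0}\psi^t(W)$. Take $U$ to be the interior of $W$, $B$ a point, and $\theta=\lambda$. Put $r=e^t$ on $\psi^t(\partial W)$ and $r=0$ on $Y$. Then
$$\theta(X_r)=\omega(Z,X_r)=dr(Z)=r,$$
so this is a collar. A closed Lagrangian is the skeleton of a Weinstein neighborhood, and in this case $\theta$ vanishes on it.

Now let $N$ be regular coisotropic, with leaf space $q_0\colon N\to B$. There is a symplectic form $\sigma$ on $B$ with $\omega|_N=q_0^*\sigma$. Let $\pi\colon U\to N$ be a tubular neighborhood, identified with the open unit disk bundle of a Euclidean vector bundle. Let $r$ be the fiberwise norm and $q=q_0\circ\pi$.

The closed form $\omega-q^*\sigma$ pulls back to zero on $N$. The radial homotopy operator therefore gives a primitive $\theta$ which vanishes at every point of $N$, so that $|\theta|=O(r)$. Since $X_r$ is bounded on $\{0<r\le1/2\}$, we get $\theta(X_r)=O(r)$.

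For $b\in C^\infty(B)$ the function $b\circ q$ is constant on the leaves, so $X_{b\circ q}$ is tangent to $N$. Locally $r^2$ is a sum of squares of functions vanishing on $N$, and hence $X_{b\circ q}(r^2)=O(r^2)$. It follows that
$$db(dq(X_r))=-dr(X_{b\circ q})=O(r).$$
Letting $b$ run over the coordinates of an embedding of $B$ in Euclidean space gives (iii).
\end{proof}

We always give these sets the collars just described.

\subsection{Chords and their actions}\label{ss:chords}

Let $Y$ be collared. All paths and disks below are piecewise smooth. A \textbf{chord} of $H$ is a trajectory $\gamma\colon[0,1]\to M$ with
$$\gamma(0),\gamma(1)\in Y,\qquad q(\gamma(0))=q(\gamma(1)).$$
A \textbf{capping} of $\gamma$ is a triple $(\delta,u,v)$. Here $\delta$ is a path in $U$ from $\gamma(1)$ to $\gamma(0)$, $u$ is a disk in $M$ bounded by $\gamma$ followed by $\delta$, and $v$ is a disk in $B$ bounded by $q\circ\delta$. The action of the capped chord is
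\begin{equation}\label{eq:action}
\int_0^1H_t(\gamma(t))\,dt-\int u^*\omega+\int_\delta\theta+\int v^*\sigma,
\end{equation}
and $\Spec(H:Y)$ is the set of all such actions.

The \textbf{period group} $\Gamma_Y$ is generated by the numbers $\int u^*\omega-\int_\delta\theta-\int v^*\sigma$, where now $\delta$ is a loop in $U$, and $u$ and $v$ are disks bounded by $\delta$ and $q\circ\delta$. Taking $\delta$ and $v$ constant shows that $\omega(\pi_2(M))\subset\Gamma_Y$. Gluing two cappings along $\gamma$ shows that the actions of a fixed chord lie in a single coset of $\Gamma_Y$.

By (i) and Stokes' formula, \eqref{eq:action} is unchanged if we move $\delta$ by a homotopy in $U$ with fixed endpoints, attaching the homotopy to $u$ and its projection to $v$. The same is true of periods. For a Lagrangian $L$ we can move $\delta$ into $L$, where $\theta$ vanishes. We thus recover the spectrum of \S\ref{ss:main}, and $\Gamma_L=\omega(\pi_2(M,L))$. For a regular coisotropic $N$ we can move $\delta$ into $N$ and then, by lifting the nullhomotopy $v$, into a leaf.

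\section{Spectral invariants: definition}\label{s:def}

Fix a nonempty compact set $Y\subset M$.

\subsection{Smooth Hamiltonians}

For $a\in QH_*(M)$ and $g\in\cG$ define
\begin{equation}\label{eq:def}
\ell_Y(a;g)=\inf_{F\in\cF_Y}c(a;g[F])=\inf_{F\in\cF_Y}c(a;[F]g)\in\R\cup\{-\infty\}.
\end{equation}
The two expressions agree by (C4). We write $\ell_Y(a;H)=\ell_Y(a;[H])$. Since $0\in\cF_Y$,
\begin{equation}\label{eq:below}
\ell_Y(a;g)\le c(a;g).
\end{equation}
The difference $(F\diamond K)_t-(F\diamond H)_t$ equals $(K_t-H_t)\circ(\phi_F^t)^{-1}$, so (C3) gives
\begin{equation}\label{eq:cont}
\ell_Y(a;K)\le\ell_Y(a;H)+\int_0^1\max_M(K_t-H_t)\,dt.
\end{equation}

\begin{lemma}\label{lem:cofinal}
For every Hamiltonian $K$ and every $g\in\cG$,
$$c(a;g[K])\ge\ell_Y(a;g)+\int_0^1\min_YK_t\,dt.$$
\end{lemma}

\begin{proof}
Let $m$ be a smooth function of time with $m(t)<\min_YK_t$ for all $t$. There is a neighborhood $V$ of $Y$ such that $K-m>0$ on $V\times[0,1]$. Choose $F\in\cF_Y$ so negative outside $V$ that $F\le K-m$ everywhere. Writing $g=[H]$, we have $H\diamond F\le H\diamond K-m$. By (C3),
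$$\ell_Y(a;g)\le c(a;g[F])\le c(a;g[K])-\int_0^1m(t)\,dt.$$
Now let $m(t)$ tend uniformly to $\min_YK_t$.
\end{proof}

\subsection{Two inequalities}

\begin{lemma}\label{lem:two}
For $a,b\in QH_*(M)$, $g,h\in\cG$ and every Hamiltonian $K$,
\begin{equation}\label{eq:triangle}
\ell_Y(a*b;gh)\le\ell_Y(a;g)+\ell_Y(b;h),
\end{equation}
\begin{equation}\label{eq:control}
\ell_Y(a;g)+\int_0^1\min_YK_t\,dt\le\ell_Y(a;[K]g)\le\ell_Y(a;g)+\int_0^1\max_YK_t\,dt.
\end{equation}
\end{lemma}

\begin{proof}
The flow of any $F\in\cF_Y$ fixes $Y$ pointwise. Therefore $F\diamond K=K$ on $Y\times[0,1]$ for every $K$.

Let $F,F'\in\cF_Y$, and put $f=[F]$ and $f'=[F']$. The element $f'f$ is represented by $F'\diamond F$, which vanishes on $Y$. Moreover
$$gh\,f'f=(gf)\cdot f^{-1}(hf')f.$$
Lemma \ref{lem:cofinal}, followed by (C5) and (C4), gives
$$\ell_Y(a*b;gh)\le c(a*b;ghf'f)\le c(a;gf)+c(b;hf').$$
Taking the infimum over $F$ and $F'$ proves \eqref{eq:triangle}.

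Next, by (C4) and Lemma \ref{lem:cofinal},
$$c(a;[K]g[F])=c(a;g[F\diamond K])\ge\ell_Y(a;g)+\int_0^1\min_YK_t\,dt.$$
The infimum over $F$ gives the left inequality in \eqref{eq:control}. Applying it to $\ol K$ and $[K]g$, in place of $K$ and $g$, gives the right one.
\end{proof}

\subsection{The algebra $Q(Y)$ and continuous Hamiltonians}\label{ss:Q}

By \eqref{eq:cont}, the set
$$I_Y=\{a\in QH_*(M)\mid\ell_Y(a;g)=-\infty\}$$
does not depend on $g$. If $F,F'\in\cF_Y$, then $F+F'$ belongs to $\cF_Y$ and lies below both. Hence (C2) and (C3) give
\begin{equation}\label{eq:linear}
\ell_Y(ra;g)\le\ell_Y(a;g),\qquad\ell_Y(a+b;g)\le\max\{\ell_Y(a;g),\ell_Y(b;g)\}
\end{equation}
for $r\in R$. Together with \eqref{eq:triangle}, this shows that $I_Y$ is a two-sided ideal. We define
$$Q(Y)=QH_*(M)/I_Y,$$
and denote its product by $\star$ and its unit by $1$.

For $b\in I_Y$, applying \eqref{eq:linear} to $a+b$ and to $(a+b)-b$ shows that $\ell_Y(a+b;g)=\ell_Y(a;g)$. Thus $\ell_Y$ descends to $Q(Y)$, where it is finite exactly on the nonzero elements. By \eqref{eq:cont}, for $\alpha\ne0$ the function $\ell_Y(\alpha;\cdot)$ has a unique continuous extension to $C^0(M\times[0,1])$. We put $\ell_Y(0;\cdot)=-\infty$.

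\begin{lemma}[compare {\cite[\S2]{MSV}}]\label{lem:heavy}
$Q(Y)\ne0$ if and only if $Y$ is heavy. In that case $\ell_Y(1;0)=0$.
\end{lemma}

\begin{proof}
Let $Y$ be heavy and $F\in\cF_Y$. By (C5), $c([M];F)\ge c([M];kF)/k$ for all $k\geq1$. Letting $k\to\infty$ gives $c([M];F)\ge0$. Hence $\ell_Y([M];0)\ge0$, and equality holds by \eqref{eq:below} and (C1). In particular $[M]\notin I_Y$.

Conversely, if $Q(Y)\ne0$, then $\ell_Y([M];0)$ is finite. For every $F\in C^\infty(M)$, Lemma \ref{lem:cofinal} gives
$$c([M];kF)\ge\ell_Y([M];0)+k\min_YF.$$
Dividing by $k$ and letting $k\to\infty$ shows that $Y$ is heavy.
\end{proof}

\section{Spectral invariants: main properties}\label{s:properties}

\subsection{Lowering the auxiliary Hamiltonian}\label{ss:lower}

In this subsection $Y$ is collared. Fix a smooth function $\chi\colon[0,\infty)\to[0,1]$ equal to $0$ on $[0,1/3]$ and to $1$ on $[2/3,\infty)$. Put $C_1=C\max|\chi'|$, where $C$ is the constant in (iii).

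Let $H$ be a Hamiltonian, let $a\notin I_Y$, and put $z=\ell_Y(a;H)$. Suppose we are given $\eta\in(0,1/2)$ and $F\in\cF_Y$ with
\begin{equation}\label{eq:almost}
c(a;H\sharp F)<z+\eta.
\end{equation}
Choose $\epsilon\in(0,\eta]$ such that $F$ vanishes on a neighborhood of $D=\{r\le\epsilon\}$. Let $\beta$ equal $\chi(r/\epsilon)$ on $U$ and $1$ outside $U$. This function is smooth and vanishes near $Y$. For $\tau\in[0,\eta]$ put
$$F^\tau=F-\tau\beta\in\cF_Y,\qquad c_\tau=c(a;H\sharp F^\tau).$$
By \eqref{eq:def}, \eqref{eq:almost} and (C3), $c_\tau$ depends continuously on $\tau$ and satisfies
\begin{equation}\label{eq:window}
z\le c_\tau<z+\eta.
\end{equation}

The function $F^\tau$ is constant near the boundary of $D$, so its flow preserves $D$ and $M\setminus D$. On $M\setminus D$ we have $F^\tau=F-\tau$, and there the flows of $F^\tau$ and $F$ agree.

Up to parametrization, a $1$-periodic orbit of $H\sharp F^\tau$ is a time-one trajectory $\gamma$ of $H$, followed by a time-one trajectory $\delta$ of $F^\tau$ from $\gamma(1)$ to $\gamma(0)$. We call the orbit \textbf{inner} if $\delta$ lies in $D$, and \textbf{outer} if $\delta$ lies in $M\setminus D$. Every orbit is of one of these two kinds.

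\begin{lemma}\label{lem:lower}
\begin{enumerate}
\item For every inner orbit,
$$\Big|\int_\delta\theta\Big|+\length(q\circ\delta)\le C_1\eta,\qquad\Big|\int_0^1F^\tau(\delta(t))\,dt\Big|\le\eta.$$
\item For some $\tau\in[0,\eta]$, the number $c_\tau$ is not the action of any capped outer orbit of $H\sharp F^\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On $D$ we have $F^\tau=-\tau\chi(r/\epsilon)$, which gives the second estimate. The vector field $X_{F^\tau}$ vanishes near $Y$, and on $D\setminus Y$ it equals $-\tau\epsilon^{-1}\chi'(r/\epsilon)X_r$. Since $r\le\epsilon$ on $D$, condition (iii) gives
$$|\theta(X_{F^\tau})|+|dq(X_{F^\tau})|\le C_1\tau$$
there. Integrating along $\delta$ gives the first estimate.

(2) A capped outer orbit of $H\sharp F^\tau$ is also a capped orbit of $H\sharp F$, and as such its action is larger by exactly $\tau$. If the assertion were false, the continuous function $\tau\mapsto c_\tau+\tau$ would take all its values in $\Spec(H\sharp F)$. This set has measure zero, so the function would be constant. Then $c_\eta=c_0-\eta<z$, contrary to \eqref{eq:window}.
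\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:general}}

By Lemma \ref{lem:collars} and \S\ref{ss:chords}, Theorem \ref{thm:main} is the case $Y=L$ of Theorem \ref{thm:general}, so we prove the latter. The statement about $Q(Y)$ is Lemma \ref{lem:heavy}. Assume from now on that $Y$ is heavy. All the inequalities in question pass to uniform limits, so it suffices to treat smooth Hamiltonians.

\property{Finiteness, Homotopy invariance, Ground ring action} These follow from \S\ref{ss:Q}, \eqref{eq:def} and \eqref{eq:linear}, respectively.

\property{Continuity, Monotonicity, Normalization} Continuity is \eqref{eq:cont}, applied to $(H,K)$ and to $(K,H)$. It implies monotonicity and the formula for $H+m$. The equality $\ell_+(0)=0$ is part of Lemma \ref{lem:heavy}.

\property{Triangle inequality, Module structure} Take $g=[K]$ and $h=[H]$ in \eqref{eq:triangle}. This is the triangle inequality. Combined with \eqref{eq:below}, it gives the module inequality.

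\property{Lagrangian control} Take $g$ to be the identity in \eqref{eq:control}.

\property{Non-negativity} Since $[H][\ol H]$ is the identity, \eqref{eq:triangle} gives $0=\ell_+(0)\le\ell_+(H)+\ell_+(\ol H)$.

\property{Spectrality} Let $Y$ be collared with $\Gamma_Y$ discrete, let $a\notin I_Y$, and put $z=\ell_Y(a;H)$. The subgroup $\omega(\pi_2(M))\subset\Gamma_Y$ is discrete, so (C6) applies to every smooth Hamiltonian.

For $j\ge3$ apply \S\ref{ss:lower} with $\eta=1/j$ and any $F$ satisfying \eqref{eq:almost}. By (C6) and Lemma \ref{lem:lower}(2), some $c_\tau$ is the action of an inner orbit $(\gamma_j,\delta_j)$, capped by a disk $u_j$. By \eqref{eq:window} and Lemma \ref{lem:lower}(1), as $j\to\infty$ we have
\begin{equation}\label{eq:ends}
r(\gamma_j(0))\to0,\qquad r(\gamma_j(1))\to0,\qquad\length(q\circ\delta_j)\to0,
\end{equation}
\begin{equation}\label{eq:limit}
\int_0^1H_t(\gamma_j(t))\,dt-\int u_j^*\omega+\int_{\delta_j}\theta\longrightarrow z.
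\end{equation}

Pass to a subsequence along which $\gamma_j(0)$ converges. Then $\gamma_j$ converges in $C^1$ to a trajectory $\gamma$ of $H$, and $\gamma$ is a chord by \eqref{eq:ends}.

Fix a Riemannian metric on $M$. For large $j$ let $w_j$ be the strip formed by the short geodesics from $\gamma(t)$ to $\gamma_j(t)$. Its area tends to zero. Its sides at $t=0,1$ lie in the compact set $\{r\le1/2\}$, and their lengths tend to zero. Attaching these sides to $\delta_j$ gives a path $\delta_j'$ in $U$ from $\gamma(1)$ to $\gamma(0)$. Attaching $w_j$ to $u_j$ gives a disk $u_j'$ bounded by $\gamma$ and $\delta_j'$. The length of the loop $q\circ\delta_j'$ tends to zero. Coning it off in normal coordinates gives a disk $v_j$ with $\int v_j^*\sigma\to0$.

The triples $(\delta_j',u_j',v_j)$ are cappings of the single chord $\gamma$. By \eqref{eq:limit}, their actions converge to $z$. These actions lie in one coset of the discrete group $\Gamma_Y$, so they equal $z$ for large $j$. Hence $z\in\Spec(H:Y)$. \qed

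\begin{remark}
For bulk-deformed invariants \cite{FOOO}, the spectrum in (C6) has to be enlarged to $\Spec(H)+\Gamma_0$ for a subgroup $\Gamma_0\subset\R$. The properties other than \textsc{Spectrality} do not use (C6). If $\Gamma_Y+\Gamma_0$ is discrete, the argument above gives $\ell_Y(a;H)\in\Spec(H:Y)+\Gamma_0$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:optimal}}

Existence for heavy $L$ is Theorem \ref{thm:main}. Conversely, let $(A,\ell')$ be a weak spectral system on $L$. By \textsc{Homotopy invariance} and \textsc{Normalization}, $\ell'(\alpha;H)$ depends only on $\alpha$ and $[H]$. In terms of $\cG$, the triangle and module inequalities read
$$\ell'(\alpha\star\beta;gh)\le\ell'(\alpha;g)+\ell'(\beta;h),\qquad\ell'(a\bullet\alpha;gh)\le c(a;g)+\ell'(\alpha;h).$$

Let $F\in\cF_L$ and $f=[F]$. By \textsc{Lagrangian control}, $\ell'_+(f^{-1})=0$. Hence for $a\in QH_*(M)$ and $\alpha\in A$,
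$$\ell'(a\bullet\alpha;gh)\le\ell'_+(f^{-1})+\ell'(a\bullet\alpha;fgh)\le c(a;fg)+\ell'(\alpha;h).$$
Taking the infimum over $F$, we obtain
\begin{equation}\label{eq:univG}
\ell'(a\bullet\alpha;gh)\le\ell_L(a;g)+\ell'(\alpha;h).
\end{equation}

By \textsc{Finiteness}, the ideal $I_L$ therefore annihilates $A$, and the action factors through $Q(L)$. Since $\ell'_+(0)=0$, the unit of $A$ is nonzero. As $[M]$ acts as the identity, it follows that $[M]\notin I_L$. So $L$ is heavy by Lemma \ref{lem:heavy}.

Finally, \eqref{eq:univG} is \eqref{eq:universal} for smooth Hamiltonians, and the general case follows by continuity. Taking $\alpha=1$ and $H=0$ gives the last assertion. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}

Writing $\alpha=1\star\alpha\star1$ in the triangle inequality, we get
\begin{equation}\label{eq:sandwich}
\ell'(\alpha;kgk')\le\ell'_+(k)+\ell'(\alpha;g)+\ell'_+(k')\qquad(k,g,k'\in\cG).
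\end{equation}

(1) Consider any decomposition $H=K+K'$, and put $P_t=-K'_t\circ\phi_H^t$. Then $H\diamond P=K$. Thus $[H]=[K][P]^{-1}$, and $[K]^{-1}[H][P]$ is the identity. Applying \eqref{eq:sandwich} and \textsc{Lagrangian control} to these two relations gives
\begin{equation}\label{eq:split}
\begin{split}
\int_0^1\big(\min_LK_t+\min_{L_t}K'_t\big)\,dt&\le\ell'(\alpha;H)-\ell'(\alpha;0)\\
&\le\int_0^1\big(\max_LK_t+\max_{L_t}K'_t\big)\,dt.
\end{split}
\end{equation}

Let $\mu(t)=\max_{L\cap L_t}H_t$, with the convention $\max\emptyset=-\infty$. Let $m$ be a smooth function of time with $m>\mu$. The compact sets
$$\{(x,t)\mid x\in L,\ H_t(x)\ge m(t)\},\qquad\{(x,t)\mid x\in L_t,\ H_t(x)\ge m(t)\}$$
are disjoint. Choose a smooth function $\rho\colon M\times[0,1]\to[0,1]$ equal to $0$ on the first and to $1$ on the second. Put
$$K=m+\rho\,(H-m),\qquad K'=(1-\rho)(H-m).$$
Then $K_t\le m(t)$ on $L$ and $K'_t\le0$ on $L_t$. By \eqref{eq:split},
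$$\ell'(\alpha;H)-\ell'(\alpha;0)\le\int_0^1m(t)\,dt.$$

The function $\mu$ is upper semicontinuous and bounded above, so $\int_0^1\mu$ is the infimum of the integrals of such $m$. This proves the upper bound. The lower bound follows in the same way from the left inequality in \eqref{eq:split}, using a smooth strict minorant of $\min_{L\cap L_t}H_t$.

If some $L\cap L_t$ were empty, then $\mu$ would be $-\infty$ on an interval. The upper bound for $\alpha=1$ would then contradict \textsc{Finiteness}.

(2) Suppose that $L_1\neq L$ and $\ell'_+(H)+\ell'_+(\ol H)=0$. Both Lagrangians are closed, connected and of the same dimension, so $V=M\setminus L_1$ contains a point $x\in L$. If $K$ is supported in $V$, then $K\circ\phi_H$ vanishes on $L$, and
$$[K]=[H][K\circ\phi_H][H]^{-1}.$$
Hence $\ell'_+(K)\le0$ by \eqref{eq:sandwich}.

For each $y\in L$ there is a Hamiltonian $P$ vanishing on $L$ with $\phi_P(x)=y$. It is obtained by cutting off, in a Weinstein neighborhood, the cotangent lift of an isotopy of $L$. We have $\ell'_+(P)=\ell'_+(\ol P)=0$. Conjugating by $[P]$ and using \eqref{eq:sandwich} again, we see that $\ell'_+(K)\le0$ for all $K$ supported in $\phi_P(V)$.

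These open sets cover $L$. Choose functions $K^1,\dots,K^s$, each supported in one of them, whose sum equals $1$ on $L$. By the triangle inequality, the Hamiltonian
$$E=\epsilon K^1\diamond\dots\diamond\epsilon K^s$$
satisfies $\ell'_+(E)\le0$. On the other hand, $E=\epsilon\sum_iK^i+O(\epsilon^2)$ uniformly, so $E>0$ on $L\times[0,1]$ for small $\epsilon>0$. This contradicts \textsc{Lagrangian control}. The assertion now follows from \textsc{Non-negativity}. \qed

\section{Proof of the Hofer bounds}\label{s:hofer}

We prove Proposition \ref{prop:hofer}. Put $k=[K]$. The map $F\mapsto F\circ\phi_K^{-1}$ is a bijection from $\cF_Y$ to $\cF_{Y'}$, and $[F\circ\phi_K^{-1}]=k[F]k^{-1}$. By (C4),
$$\ell_{Y'}(a;g)=\inf_{F\in\cF_Y}c(a;gk[F]k^{-1})=\ell_Y(a;k^{-1}gk).$$
In particular $I_{Y'}=I_Y$. For $\alpha\ne0$, apply \eqref{eq:triangle} to the products $k^{-1}gk$ and $k(k^{-1}gk)k^{-1}$. This gives
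$$|\ell_Y(\alpha;k^{-1}gk)-\ell_Y(\alpha;g)|\le\ell_Y(1;K)+\ell_Y(1;\ol K).$$
By \eqref{eq:control}, the right side is at most $\int_0^1(\max_YK_t-\min_YK_t)\,dt$. This proves the estimate for smooth $H$, and it extends to continuous $H$ by approximation. The bound by the Hofer norm follows by taking the infimum over all $K$ with the given time-one map. \qed

\section{Proofs concerning symplectic rigidity}\label{s:rigidity}

We show that on a heavy collared set $Y$ every Hamiltonian $H$ has a chord. For the collar of a regular coisotropic submanifold, a chord begins and ends on the same leaf, so this proves Theorem \ref{thm:leafwise}.

For $0\le\eta<1/2$ consider the compact set
$$S_\eta=\{(x,y)\in U\times U\mid r(x)\le\eta,\ r(y)\le\eta,\ \dist(q(x),q(y))\le C_1\eta\}.$$
These sets decrease to $S_0$ as $\eta\to0$. Suppose that $H$ has no chord. Then the graph of $\phi_H$ misses $S_0$, and hence it misses $S_\eta$ for some $\eta>0$. By Lemma \ref{lem:heavy}, $\ell_Y([M];H)$ is finite, so there is $F\in\cF_Y$ with
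$$c([M];H\sharp F)<\ell_Y([M];H)+\eta.$$

Both this inequality and the disjointness from $S_\eta$ survive $C^\infty$-small perturbations of $H$. Replacing $H$ by $H\diamond P$ for a generic small $P$, we may assume in addition that $H\sharp F$ is nondegenerate.

Now apply \S\ref{ss:lower} with $a=[M]$. By Lemma \ref{lem:lower}(1), an inner orbit would give a point $(\gamma(0),\gamma(1))$ of the graph of $\phi_H$ lying in $S_\eta$. So for every $\tau\in[0,\eta]$, all $1$-periodic orbits of $H\sharp F^\tau$ are outer. Near the starting point of an outer orbit, the maps $\phi_{F^\tau}\phi_H$ and $\phi_F\phi_H$ coincide. Hence each $H\sharp F^\tau$ is nondegenerate. By (C6), every $c_\tau$ is then the action of a capped outer orbit. This contradicts Lemma \ref{lem:lower}(2). \qed

\end{document}
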